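\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ps}{\slashed{p}}
\newcommand{\ns}{\slashed{n}}

\title{Self-energies in the Nonlinearly Realized Electroweak Model:\\
General Gauge at One Loop and Top Quark Terms at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the two-loop $W$ and $Z$ selfmasses of the electroweak model with
nonlinearly realized gauge group, at leading order in the gauge couplings.
These are the terms of order $m_t^4$. They are obtained in $D$ dimensions,
exactly in the second mass parameter $\kappa$, and are then subtracted in
closed form. All nonlocal poles cancel. The known two-loop $\rho$ parameter of
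the Standard Model provides two further checks. We also extend the one-loop
transverse self-energies from the Landau gauge to every $R_\xi$ gauge. We show
that the unphysical modes cancel in four-fermion amplitudes at any momentum
and any $\kappa$, with the $Z\gamma$ mixing included.
\end{abstract}

\section{Introduction}

Gauge theories with a nonlinearly realized gauge group can be made finite order
by order by removing the poles in $D-4$ from suitably normalized amplitudes
\cite{Ferrari,scheme}. For $SU(2)_L\otimes U(1)$ this prescription defines an
electroweak model without a Higgs boson \cite{model}. It has two parameters that
the Standard Model lacks: $\kappa$, which makes $M_Z$ independent of $M_W$, and
the scale $\Lambda$ of the radiative corrections.

Bettinelli, Ferrari and Quadri \cite{BFQ} calculated the vector boson
self-energies of this model at one loop in the Landau gauge. They verified the
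cancellation of unphysical modes on shell for the diagonal elements and estimated
$\kappa$ and $\Lambda$. Higher loops and the unitarity of the $Z\gamma$ element
were left open.

Related work has covered neighbouring cases. The selfmass of the pure $SU(2)$
theory is known to be gauge independent \cite{alpha}. One-loop Green functions
in $R_\xi$ gauges are available for the chiral lagrangian with a Higgs singlet
and custodial symmetry at leading order \cite{HM}. With custodial breaking at
leading order, the one-loop divergences have recently been determined
\cite{Song}. At two loops the $m_t^4$ correction to the $\rho$ parameter is known
in the linear theory \cite{BH,Barbieri,FTJ}, and the running induced by a modified
top Yukawa coupling has been studied in its effective extension \cite{BGT}. To
our knowledge no two-loop selfmass has been computed in the nonlinear model, even
at $\kappa=0$.

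This paper goes beyond Ref.~\cite{BFQ} in three ways.
\begin{enumerate}
\item We obtain the two-loop selfmasses at leading order in $g$ and $g'$, with a
massive top quark and the other fermions massless. The result is
eqs.~(\ref{mass})--(\ref{fZ}).
\item We give the one-loop transverse self-energies for arbitrary $D$, $\kappa$,
$\xi_W$, $\xi_Z$ and $\xi_\gamma$, in the single formula (\ref{P}).
\item We prove that the one-loop amplitudes for four massless fermions are
independent of the gauge parameters. This settles the $Z\gamma$ question.
\end{enumerate}

Two methods are borrowed. The limit of vanishing gauge couplings is that of
Barbieri et al.\ \cite{Barbieri}. The use of tree-level Ward identities to isolate
the gauge dependence of vertices and boxes follows Degrassi and Sirlin \cite{DS}
and the pinch technique \cite{BP}.

\section{Feynman rules}

\subsection{Classical action}

Let $\Omega=(\phi_0+i\phi_r\tau_r)/v\in SU(2)$, with $r=1,2,3$, and set
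\begin{equation}
\cA_\mu=gA_\mu,\qquad
\cW_\mu=\Omega^\dagger\cA_\mu\Omega-g'B_\mu\frac{\tau_3}{2}
+i\Omega^\dagger\partial_\mu\Omega,\qquad \rho\equiv1+\kappa .
\end{equation}
The lagrangian of Ref.~\cite{BFQ} is
\begin{align}
\cL={}&-\tfrac14G_{r\mu\nu}G_r^{\mu\nu}-\tfrac14F_{\mu\nu}F^{\mu\nu}
+\tfrac12M^2\left(\cW_1^2+\cW_2^2+\rho\,\cW_3^2\right)\nonumber\\
&+\bar\psi\,(i\slashed\partial+\slashed V_AT_A)\,\psi
-m\left[(\bar Q\,\Omega)_1\,t_R+{\rm h.c.}\right]+\dots
\label{action}
\end{align}
Here $Q=(t_L,b_L)$, $m$ is the top mass, and the dots stand for the other fermion
masses. The $V_A$ are the real mass eigenstates $A_1,A_2,Z,\gamma$. Their squared
masses are
\begin{equation}
\mu_1=\mu_2=w=g^2M^2,\qquad \mu_Z=z=\rho\,G^2M^2,\qquad \mu_\gamma=0,
\end{equation}
where $G^2=g^2+g'^2$. The generators obey $[T_A,T_B]=if_{ABC}T_C$ with $f$ totally
antisymmetric. Its independent components are $f_{12N}=g_N$ for $N=Z,\gamma$, with
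$g_Z=g^2/G$ and $g_\gamma=gg'/G$.

\subsection{Gauge-fixing}

Put $\theta_r=2\phi_r/v$. The canonical Goldstone fields are $\chi_i=M\theta_i$
for $i=1,2$, and $\chi_3\equiv\chi_Z=\sqrt\rho\,M\theta_3$. We add
\begin{equation}
\cL_{\rm GF}=-\sum_A\frac{1}{2\xi_A}
\left(\partial\cdot V_A+\xi_A\sqrt{\mu_A}\,\chi_A\right)^2,
\qquad \xi_1=\xi_2=\xi_W,
\end{equation}
and the corresponding ghosts. Define
\begin{equation}
d_A=\frac1{k^2-\mu_A},\qquad
\ell_A=\frac{1-\xi_A}{(k^2-\mu_A)(k^2-\xi_A\mu_A)} .
\end{equation}
The vector propagator is $-i(g_{\mu\nu}d_A-k_\mu k_\nu\ell_A)$. The Goldstone and
ghost propagators are $i(d_A-\mu_A\ell_A)$. The ghost-vector vertices are the
usual ones, and no other ghost vertex will be needed.

\subsection{Boson couplings}

In isovector notation
\begin{equation}
\cW=\cA-g'B\,\hat 3-\partial\theta+\theta\times\cA
-\tfrac12\theta\times\partial\theta
+\tfrac12\theta\times(\theta\times\cA)+O(\theta^3).
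\end{equation}
Insert this in the mass term and use $\cA_3=\sum_Ng_NN$ and
$\rho(\cA_3-g'B)=\sum_Ng_N\mu_NN/w$. The result is
\begin{align}
\cL_{\rm int}={}&\sum_Ng_NN^\mu\epsilon_{ij}\chi_i
\left[\frac{\mu_N-w}{\sqrt w}A_{j\mu}
+\Bigl(1-\frac{\mu_N}{2w}\Bigr)\partial_\mu\chi_j\right]
+g\sqrt\rho\,\epsilon_{ij}A_i^\mu\chi_j\partial_\mu\chi_3\nonumber\\
&+\frac12\chi_i\chi_i\sum_{N,N'}g_Ng_{N'}
\Bigl(1-\frac{\mu_N+\mu_{N'}}{2w}\Bigr)N\cdot N'
+\frac{\kappa g^2}{2}(\epsilon_{ij}A_{i\mu}\chi_j)^2 .
\label{Lint}
\end{align}
We have omitted terms proportional to $\partial\cdot A_i$, the vertices
$A_iN\chi_j\chi_3$, and vertices with three or more $\chi$'s. None of them
contributes to the amplitudes below.

\section{One-loop self-energies in $D$ dimensions}
\label{sec:one}

We write $\int_k=\Lambda^{4-D}\int d^Dk/[i(2\pi)^D]$, $s=p^2$ and $q=k+p$. We also
set $u=k_\perp^2/(D-1)$, where $k_\perp$ is the part of $k$ orthogonal to $p$.
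Line $A$ has momentum $k$ and squared mass $a=\mu_A$. Line $B$ has momentum $q$
and squared mass $b=\mu_B$. The basic integrals are
\begin{align}
A_0(a)&=\int_kd_A,\qquad B_0(a,b)=\int_kd_Ad_B,\qquad
\lambda=(s-a-b)^2-4ab,\nonumber\\
B_{00}(a,b)&=\int_ku\,d_Ad_B
=\frac{(s+a-b)A_0(a)+(s+b-a)A_0(b)-\lambda B_0}{4(D-1)s}.
\end{align}
The self-energy $\Pi$ is normalized so that the transverse inverse propagator is
$(s-\mu_C)\delta_{CC'}+\Pi_{CC'}$. The quantity $i\Sigma_T$ of Ref.~\cite{BFQ}
becomes $\Pi$ under $i\Delta\to A_0$ and $H\to B_0$.

\subsection{The single graphs}

The bosonic graphs can be grouped by the pair of species in the loop:
\begin{equation}
\Pi^{\rm bos}_{CC'}=\sum_{A<B}f_{ABC}f_{ABC'}\,P,\qquad
\mu\equiv\mu_C,\quad\mu'\equiv\mu_{C'} .
\label{Pi}
\end{equation}
For a transverse external polarization $\varepsilon$ the three-vector vertex is
$-if_{ABC}\Gamma_{\alpha\beta}$, where
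\begin{align}
\Gamma_{\alpha\beta}&=2\,\varepsilon\!\cdot\!k\;g_{\alpha\beta}
+\varepsilon_\alpha(p-k)_\beta-(p+q)_\alpha\varepsilon_\beta,\nonumber\\
k^\alpha\Gamma_{\alpha\beta}&=\varepsilon\!\cdot\!k\;q_\beta+(s-q^2)\varepsilon_\beta,
\qquad
\Gamma_{\alpha\beta}q^\beta=\varepsilon\!\cdot\!k\;k_\alpha+(s-k^2)\varepsilon_\alpha .
\label{WI}
\end{align}
The contributions to the integrand of $P$ are as follows. The vector bubble gives
\begin{align}
&-\left[(4D-6)u+4s+k^2+q^2\right]d_Ad_B-s^2u\,\ell_A\ell_B\nonumber\\
&+\left[u(2s-q^2)+(s-q^2)^2\right]\ell_Ad_B
+\left[u(2s-k^2)+(s-k^2)^2\right]d_A\ell_B .
\end{align}
The vector and Goldstone tadpoles give
\begin{equation}
(D-1)d_A-(k^2-u)\ell_A+\lambda_A(d_A-a\ell_A)+(A\leftrightarrow B).
\end{equation}
The vector-Goldstone bubbles give
\begin{equation}
h_B\,(d_A-u\ell_A)(d_B-b\ell_B)+(A\leftrightarrow B).
\end{equation}
The ghost and Goldstone bubbles give
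\begin{equation}
(2-h_0)\,u\,(d_A-a\ell_A)(d_B-b\ell_B).
\end{equation}
The coefficients are read from eq.~(\ref{Lint}). They have the same form in every
channel:
\begin{equation}
h_B=\frac{(\mu-a)(\mu'-a)}{b},\quad
h_0=\frac{(a+b-\mu)(a+b-\mu')}{ab},\quad
\lambda_A=\frac{2b-\mu-\mu'}{2a},
\label{h}
\end{equation}
with $h_A$ and $\lambda_B$ obtained by $a\leftrightarrow b$. If $B$ is the photon,
then $\mu=\mu'=a=w$ and $h_B=h_0=\lambda_B=0$.

\subsection{The sum}

Write $k^2=a+d_A^{-1}$ and $q^2=b+d_B^{-1}$ in the numerators. The coefficients
(\ref{h}) satisfy
\begin{equation}
h_B+2a+b-ah_0=\mu+\mu',\qquad ah_A+bh_B+ab(2-h_0)=\mu\mu' ,
\end{equation}
and the first identity also holds with $A\leftrightarrow B$. Put $\sigma=s-\mu$ and
$\sigma'=s-\mu'$. Then:
\begin{itemize}
\item the coefficient of $\ell_A\ell_B$ is $-(s^2-\mu\mu')u$;
\item the coefficient of $\ell_Ad_B$ is $(\sigma+\sigma')u+(s-b)^2-(\mu-b)(\mu'-b)$;
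\item the coefficient of $\ell_A$ alone is $-(\sigma+\sigma')/2$, after dropping a
term odd in $k$.
\end{itemize}
Therefore
\begin{equation}
P=P^F+(\sigma+\sigma')\,U_1-\sigma\sigma'\,U_2 ,
\label{P}
\end{equation}
where
\begin{align}
P^F={}&-(4D-8+h_0)B_{00}-(4s+a+b-h_A-h_B)B_0\nonumber\\
&+(D-2+\lambda_A)A_0(a)+(D-2+\lambda_B)A_0(b),\\
U_1={}&\int_k\Bigl[(u+s-b)\ell_Ad_B+(u+s-a)d_A\ell_B-su\,\ell_A\ell_B
-\tfrac12(\ell_A+\ell_B)\Bigr],\\
U_2={}&\int_k\Bigl[\ell_Ad_B+d_A\ell_B-u\,\ell_A\ell_B\Bigr].
\end{align}
$P^F$ is the Feynman gauge value. The functions $U_1$ and $U_2$ contain all the
dependence on the $\xi$'s, and they do not depend on $\mu$ or $\mu'$.

Fermion loops are gauge independent. For masses $m_1,m_2$ and chiral couplings
$c_{L,R}$, $c'_{L,R}$, each colour adds to $\Pi$
\begin{multline}
(c_Lc_L'+c_Rc_R')\left[4B_{00}-A_0(m_1^2)-A_0(m_2^2)+(s-m_1^2-m_2^2)B_0\right]\\
+2m_1m_2(c_Lc_R'+c_Rc_L')B_0 .
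\end{multline}

\subsection{The Landau gauge}

At $\xi_A=0$ one has $\ell_A=(d_A-1/k^2)/a$ for a massive line. For a massive pair,
the coefficient of $B_0(a,b)$ in eq.~(\ref{P}) is
\begin{equation}
\frac{\lambda\left[s^2+a^2+b^2+2(2D-3)(ab+as+bs)\right]}{4(D-1)\,abs}.
\end{equation}
In the $ZZ$ channel the coefficients of $B_0(0,0)$ and $B_0(0,w)$ are
\begin{equation}
\frac{s(s^2-z^2)}{4(D-1)w^2},\qquad
\frac{(s-z)(2w-z-s)\left[s^2+w^2+2(2D-3)sw\right]}{2(D-1)sw^2}.
\end{equation}
These expressions agree with Ref.~\cite{BFQ}.

\section{Physical unitarity}
\label{sec:uni}

For $C=C'$ and $s=\mu_C$, eq.~(\ref{P}) reduces to $P^F$. The one-loop selfmasses
$-\Pi_{CC}(\mu_C)$ are therefore the same in all gauges. The $Z\gamma$ element
remains gauge dependent at $s=z$, and must be combined with other graphs.

Consider the scattering of two fermion lines belonging to massless doublets. Their
currents $j_C$ and $j'_C$ are conserved, and they do not couple to the Goldstone
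bosons. The tree amplitude is $j\Delta j'$, with
$\Delta={\rm diag}\,(s-\mu_C)^{-1}$. Define the matrices
$({\bf U}_n)_{CC'}=\sum_{A<B}f_{ABC}f_{ABC'}U_n$. By eq.~(\ref{P}), the
$\ell$-dependent part of the self-energy insertion $-j\Delta\Pi\Delta j'$ is
\begin{equation}
-j\left({\bf U}_1\Delta+\Delta{\bf U}_1-{\bf U}_2\right)j' .
\label{ins}
\end{equation}

Let $C_{\alpha\beta}$ be the tree amplitude for attaching the vector lines $A$ and
$B$ to one fermion line, summed over both orders. The Dirac equation gives
\begin{equation}
k^\alpha C_{\alpha\beta}=if_{ABC}\,j_{C\beta},\qquad
C_{\alpha\beta}\,q^\beta=if_{ABC}\,j_{C\alpha}.
\label{WIf}
\end{equation}
At the opposite end of a loop the momenta are reversed, so the factors $if$ in this
identity and in the three-vector vertex change sign. Each $\ell$ comes with momenta
that act through eq.~(\ref{WI}) or eq.~(\ref{WIf}). There are three kinds of graph.

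{\it Boxes.} Applying eq.~(\ref{WIf}) at both ends gives
$\int_k(-\ell_Ad_B-d_A\ell_B+u\ell_A\ell_B)$ for each pair. The total is
$-j{\bf U}_2j'$.

{\it Vertices with a three-vector coupling.} Equations (\ref{WI}) and (\ref{WIf}) give
\begin{multline}
\int_k\left[(u+s-q^2)\ell_Ad_B+(u+s-k^2)d_A\ell_B-su\,\ell_A\ell_B\right]\\
=U_1-\tfrac12\int_k(\ell_A+\ell_B).
\label{vert}
\end{multline}

{\it A vector line with both ends on one fermion line.} The vertex graph contributes
$-T_AT_CT_A\int_k\ell_A$. The external legs contribute
$\frac12\{T_A^2,T_C\}\int_k\ell_A$. The sum is
$\frac12[T_A,[T_A,T_C]]\int_k\ell_A$. Summed over $A$, it cancels the last term of
eq.~(\ref{vert}).

The two vertices thus give $j({\bf U}_1\Delta+\Delta{\bf U}_1)j'$. Together with the
boxes they cancel eq.~(\ref{ins}). Hence the one-loop amplitude is independent of
$\xi_W$, $\xi_Z$ and $\xi_\gamma$, for all $s$, $D$ and $\kappa$.

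The Goldstone bosons, ghosts and scalar polarizations of $W$ and $Z$ have squared
masses $\xi_A\mu_A$. Their thresholds move with $\xi_A$ while the amplitude does not,
so they are absent from it. In particular, in $Z\to l\bar l$ the gauge-dependent part
$z({\bf U}_1)_{\gamma Z}$ of $\Pi_{\gamma Z}(z)$, multiplied by $-1/z$, cancels against
the vertex.

\section{Two-loop amplitudes in $D$ dimensions}
\label{sec:two}

\subsection{Reduction to vacuum graphs}

We now keep only the top quark massive, and let $g,g'\to0$ at fixed $M$, $\kappa$
and $m$. Write the squared pole masses as $g^2F_W$ and $G^2F_Z$. An internal vector
line costs two more powers of the gauge couplings. So does the displacement of the
pole from $s=0$. At leading order, therefore, $F_W$ and $F_Z$ are given by the 1-PI
two-point functions at zero momentum with external vector fields only
\cite{Barbieri}. They do not depend on the gauge.

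Equivalently, $2F_Vn^2$ is the $O(n^2)$ term of the effective lagrangian in the
constant background $B_\mu=0$ and
\begin{equation}
\cA_{3\mu}=2n_\mu\quad(V=Z),\qquad\qquad \cA_{1\mu}=2n_\mu\quad(V=W).
\end{equation}
The first background differs from a pure $Z$ field by a constant photon field, which
a shift of the loop momenta removes.

We use units $m=1$ and put $y=m/2M$. The fields $t_L,b_L,t_R$ are labelled $t,b,R$,
and $e_{ij}$ are the matrix units in this space. The fermion propagator is $iS$, with
\begin{equation}
S^{-1}=\ps+\ns\,\tau-\cM,\qquad \cM=e_{tR}+e_{Rt},\qquad
\tau=\begin{cases}e_{tt}-e_{bb}&(Z),\\ e_{tb}+e_{bt}&(W).\end{cases}
\end{equation}
The Yukawa couplings are $-y\chi_r\bar\psi Y_r\psi+\frac18\theta^2\bar\psi\cM\psi$, where
\begin{equation}
Y_1=i(e_{bR}-e_{Rb}),\qquad Y_2=-(e_{bR}+e_{Rb}),\qquad
Y_3=\frac{i}{\sqrt\rho}(e_{tR}-e_{Rt}).
\end{equation}
As in Ref.~\cite{BFQ}, $\gamma_5$ anticommutes. Traces with $\gamma_5$ contain at most
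three independent vectors and vanish, so a chiral trace has $\tr\,1=2$. We may average
over the direction of $n$, which gives
\begin{equation}
\ns\ps\ns\to-\delta\,n^2\ps,\qquad \delta\equiv\frac{D-2}{D}.
\end{equation}
Below, $d_p=1/(p^2-1)$, $k=p-q$ and $A=A_0(m^2)$. The integrals $J$, $I_{ab}$ and
$K_{ab}$ are given in the Appendix.

At one loop $\cL^{(1)}=N_c\int_p\tr\ln S^{-1}$, with $N_c=3$. Let $c_L$, $c_R$ and
$c_{tb}$ be the couplings of $\ns$ to $t_L$, to $t_R$ and to the $t$--$b$ transition.
Their actual values are $1$, $0$ and $1$. Then
\begin{align}
\frac{\partial\cL^{(1)}}{\partial m}\Big|_{n=0}&=-4N_cmA,\nonumber\\
\cL^{(1)}_Z&=\frac{D-2}{2}N_cA\,n^2(c_L-c_R)^2,\qquad
\cL^{(1)}_W=2\delta N_cA\,n^2c_{tb}^2 .
\label{L1}
\end{align}

At two loops every graph without a massive fermion is scaleless. The graph with the
vertex $\theta^2\bar\psi\cM\psi$ is scaleless too. What remains is
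\begin{equation}
\cL^{(2)}=\frac{N_cy^2}{2}\int_p\int_q
\tr\left[S(p)Y_rS(q)Y_{r'}\right]\cD_{rr'}(k),
\label{L2}
\end{equation}
where $i\cD$ is the Goldstone propagator in the background. It follows from
eq.~(\ref{Lint}). In the $Z$ background $\cD_{33}=1/k^2$, and $\chi^+$ propagates with
\begin{equation}
\cD_+=\frac1{\bigl(k+(2-\rho)n\bigr)^2-\rho^2n^2}.
\end{equation}
In the $W$ background, to second order in $n$,
\begin{align}
\cD_{11}&=\frac1{k^2},&
\cD_{22}&=\frac1{k^2}+\frac{4\rho(n\cdot k)^2}{k^6}-\frac{4\kappa n^2}{k^4},\nonumber\\
\cD_{23}&=-\cD_{32}=\frac{2i\sqrt\rho\,n\cdot k}{k^4},&
\cD_{33}&=\frac1{k^2}+\frac{4\rho(n\cdot k)^2}{k^6}.
\end{align}

By power counting, an infrared divergence could only come from $k\to0$ in the $O(n^2)$
terms of $\cD$. Its coefficient is the Goldstone self-energy at $k=0$. There the fermion
bubble gives $2N_cy^2A$ and the $\theta^2$ vertex gives $-2N_cy^2A$, both divided by
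$\rho$ for $\chi_3$. The sum vanishes, so all poles of the total are ultraviolet.

From now on the $O(n^2)$ terms are quoted in units of $N_cy^2n^2$. In both channels the
exchange of a free $\chi_3$ gives $(X-\tilde X)/\rho$, where
\begin{equation}
X=\int_p\int_q\frac{\tr[S_{tt}(p)S_{RR}(q)]}{k^2},\qquad
\tilde X=\int_p\int_q\frac{\tr[S_{Rt}(p)S_{Rt}(q)]}{k^2}.
\end{equation}

\subsection{The $ZZ$ amplitude}

The top propagators are
\begin{align}
S_{tt}&=d_p\ps-d_p^2\,\ps\ns\ps-\delta n^2d_p^3\,p^2\ps,\nonumber\\
S_{RR}&=d_p\ps-d_p^2\,\ns-\delta n^2d_p^3\,\ps,\nonumber\\
S_{Rt}&=d_p-d_p^2\,\ns\ps-\delta n^2d_p^3\,p^2 .
\end{align}
Using $p^2d_p=1+d_p$ we find
\begin{align}
X_Z&=-2\delta\,(2K_{31}+K_{21}+I_{22}+I_{21})=-\frac{(D-1)(D-2)^3}{4D(D-3)}A^2,\nonumber\\
\tilde X_Z&=-2\delta\,(2I_{31}+2I_{21}+K_{22})=-\frac{(D-2)^2}{4}A^2 .
\end{align}

The exchange of $\chi^\pm$ gives $2\int_p\int_q\tr[S_{RR}(p)S_{bb}(q)]\cD_+$. Shift
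$q\to q+n$ and $p\to p+\kappa n$. The $b$ line becomes free, $\cD_+$ becomes
$1/(k^2-\rho^2n^2)$, and the top couplings become $(c_L,c_R)=(\rho,\kappa)$. The $O(n^2)$
term of $S_{RR}$ is now
\[
n^2d_p^3\,\ps\,(2\rho\kappa-\delta\rho^2-\delta\kappa^2p^2).
\]
Equations (\ref{Phi}) and (\ref{J}) then give
\begin{equation}
(D-2)\left[(D-3)(2\rho\kappa-\delta\rho^2)-\delta(D-1)\kappa^2-2\rho^2\right]J .
\end{equation}
The total is $\alpha_ZA^2+\beta_ZJ$, with
\begin{equation}
\alpha_Z=-\frac{(D-2)^2}{2D(D-3)\rho},\qquad
\beta_Z=-\delta\left[8\rho^2-4\rho+(D-1)(D-2)\right].
\label{abZ}
\end{equation}

\subsection{The $WW$ amplitude}

The propagators are
\begin{align}
S_{tt}&=d_p\ps-\delta n^2d_p^2\,\ps,&
S_{RR}&=d_p\ps-\delta n^2d_p^2\,\ps/p^2,\nonumber\\
S_{bb}&=(1-\delta n^2d_p)\,\ps/p^2,&
S_{Rt}&=S_{tR}=d_p-\delta n^2d_p^2,\nonumber\\
S_{tb}&=S_{bt}=-d_p\,\ps\ns\ps/p^2,&
S_{Rb}&=-d_p\,\ns\ps/p^2,
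\end{align}
and $S_{bR}=-d_p\,\ps\ns/p^2$. We separate mixed denominators with $d_p/p^2=d_p-1/p^2$.
There are four contributions.

The exchange of free $\chi_1$ and $\chi_2$ gives
\begin{equation}
2\int_p\int_q\frac{\tr[S_{RR}(p)S_{bb}(q)]}{k^2}
=-2\delta\left[(D-3)J+2K_{11}-J\right].
\end{equation}

The exchange of a free $\chi_3$ gives $(X_W-\tilde X_W)/\rho$, with
\begin{align}
X_W&=-2\delta\left(2K_{21}-K_{11}+\tfrac12J\right)=-\delta\,(A^2+J),\nonumber\\
\tilde X_W&=-4\delta I_{21}=-\delta(D-2)A^2 .
\end{align}

The $O(n^2)$ terms of $\cD_{22}$ and $\cD_{33}$, with free fermion lines, give
\begin{multline}
4\Bigl(\frac\rho D-\kappa\Bigr)\int_p\int_q\frac{2\,p\cdot q\;d_p}{q^2k^4}
+\frac4D\int_p\int_q\frac{2(p\cdot q-1)d_pd_q}{k^4}\\
=-4(D-2)\Bigl(\frac\rho D-\kappa\Bigr)J-\frac4DI_{11}.
\end{multline}

The last contribution is the $\chi_2$--$\chi_3$ mixing. To first order in $n$,
\begin{equation}
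\tr[S(p)Y_2S(q)Y_3]=\frac{2i}{\sqrt\rho}\,d_pd_q
\left[n\cdot p\;\frac{1-p^2-2p\cdot q}{p^2}-(p\leftrightarrow q)\right].
\end{equation}
Multiplying by $\cD_{23}$ and averaging gives
\begin{equation}
\frac4D\int_p\int_q\frac{k^2+p^2-q^2}{k^4}\,d_q
\left[\frac{1-2p\cdot q}{p^2}+2\,p\cdot q\;d_p\right]=\frac4D\,(2K_{11}-J).
\end{equation}
In the first term of the bracket one may set $p^2=0$ and $q^2=1$ in the numerator,
since the remainders are scaleless. In the second, $p^2-q^2$ drops out by symmetry.

The total is $\alpha_WA^2+\beta_WJ$, with
\begin{equation}
\alpha_W=\frac{\delta(D-3)}{\rho}-\frac4D,\qquad
\beta_W=4\delta(D-1)\rho-\frac\delta\rho-\frac{6D^2-20D+20}{D}.
\label{abW}
\end{equation}

\subsection{The counterterms}

One-loop counterterms with Goldstone legs close into scaleless loops. Only those with
two fermions and up to two background fields contribute. They are the pole parts, with
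opposite sign, of the term $\bar\psi\Sigma\psi$ in the effective lagrangian, where
\begin{equation}
\Sigma=y^2\int_qY_rS(q)Y_{r'}\cD_{rr'}(k)
-\frac{y^2}{2}\cM\int_k\Bigl(\cD_{11}+\cD_{22}+\frac{\cD_{33}}\rho\Bigr).
\label{Sigma}
\end{equation}
Put $D=4-2\epsilon$ and $E=1/(16\pi^2\epsilon)$. Write the $O(n)$ term of $\cD_{rr'}$ as
$\omega_{rr'}\,n\cdot k/k^4$. Expansion at large loop momentum gives the ultraviolet pole
\begin{equation}
y^2E\left\{Y_r\Bigl[\tfrac12(\ps+\ns\tau)+\cM\Bigr]Y_r
-\tfrac14\ns\,\omega_{rr'}Y_rY_{r'}-\tfrac12\nu\,n^2\cM\right\}.
\end{equation}
In the $Z$ background $\omega_{12}=-\omega_{21}=2i(2-\rho)$ and $\nu=2\rho^2$. In the $W$
background $\omega_{23}=-\omega_{32}=2i\sqrt\rho$ and $\nu=2-3\kappa$. The braces equal
\begin{equation}
\ps\left[\frac{e_{tt}}{2\rho}+e_{bb}+\Bigl(1+\frac1{2\rho}\Bigr)e_{RR}\right]
-\Bigl(\frac1\rho+\frac{\nu n^2}{2}\Bigr)\cM+\ns\,\Theta ,
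\end{equation}
with
\begin{equation}
\Theta_Z=\Bigl(\frac1{2\rho}-\kappa\Bigr)e_{RR}+(\kappa-1)e_{bb},\qquad
\Theta_W=\tfrac12(e_{tb}+e_{bt}).
\end{equation}
After a rescaling of the fermion fields, the counterterms amount to the replacements
\begin{gather}
m\to m\left[1+y^2E\Bigl(\frac\kappa{2\rho}-\frac{\nu n^2}2\Bigr)\right],\nonumber\\
c_L-c_R\to1-y^2E\Bigl(\kappa-\frac1\rho\Bigr),\qquad
c_{tb}\to1+\frac{y^2E}{4\rho}.
\end{gather}
We insert them in eq.~(\ref{L1}) and use $A\propto m^{D-2}$. This gives $\gamma_VEA$, with
\begin{align}
\gamma_W&=4-6\kappa+\frac{\delta\,[1+(D-2)\kappa]}{\rho},\nonumber\\
\gamma_Z&=4\rho^2-(D-2)\Bigl(\kappa-\frac1\rho\Bigr)+\frac{(D-2)^2\kappa}{4\rho}.
\label{gam}
\end{align}
With $m$ restored, the two-loop amplitude with its subdivergences subtracted is
\begin{equation}
F_V^{(2)}=\frac{N_c}{8M^2}\left[\alpha_VA^2+\beta_V\,m^2J+\gamma_V\,m^2EA\right].
\label{F2}
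\end{equation}

\section{$W$ and $Z$ selfmasses}

\subsection{The limit $D=4$}

Define
\begin{equation}
x=\frac{m^2}{64\pi^2M^2},\qquad L=\ln\frac{m^2}{\bar\Lambda^2},\qquad
\bar\Lambda^2=4\pi e^{-\gamma_E}\Lambda^2 ,
\end{equation}
where $\Lambda$ is the scale of Ref.~\cite{BFQ}. In each channel expand
\begin{equation}
\frac{\alpha_V}{(1-\epsilon)^2}+\frac{\beta_V}{2(1-\epsilon)(1-2\epsilon)}
=\sum_ib_i\epsilon^i,\qquad
\frac{\gamma_V}{1-\epsilon}=\sum_ic_i\epsilon^i ,
\end{equation}
and let $\beta_0$ be the value of $\beta_V$ at $D=4$. Equations (\ref{abZ}), (\ref{abW})
and (\ref{gam}) give the following coefficients for each power of $\rho$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cc|ccc|ccc|c}
$V$&&$b_0$&$b_1$&$b_2$&$c_0$&$c_1$&$c_2$&$\beta_0$\\\hline
$W$&$\rho$&$3$&$11/2$&$43/4$&$-6$&$-6$&$-6$&$6$\\
&$1$&$-11/2$&$-45/4$&$-177/8$&$11$&$19/2$&$39/4$&$-9$\\
&$1/\rho$&$1/4$&$-7/8$&$-31/16$&$-1/2$&$3/4$&$3/8$&$-1/2$\\\hline
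$Z$&$\rho^2$&$-2$&$-5$&$-21/2$&$4$&$4$&$4$&$-4$\\
&$\rho$&$1$&$5/2$&$21/4$&$-2$&$0$&$0$&$2$\\
&$1$&$-3/2$&$-5/4$&$-21/8$&$3$&$-1$&$0$&$-3$\\
&$1/\rho$&$-1/2$&$-5/4$&$-21/8$&$1$&$1$&$0$&$0$
\end{tabular}
\end{center}
The nonlocal pole $L/\epsilon$ in eq.~(\ref{F2}) is proportional to $2b_0+c_0$. This
vanishes in all seven rows. Since $b_0$ and $c_0$ come from different graphs, it is a
check of the $\kappa$ dependence. Equation (\ref{AJ}) now gives
\begin{align}
F_V^{(2)}&=2N_cM^2x^2\left[-\frac{b_0}{\epsilon^2}+\frac{b_1+c_1}{\epsilon}+f_V\right]
+O(\epsilon),\nonumber\\
f_V&=b_0L^2-(2b_1+c_1)L+b_2+c_2+\frac{\pi^2}{6}\beta_0 .
\end{align}
The remaining poles are polynomial in $m$. They are removed by two-loop counterterms
proportional to the two mass invariants of eq.~(\ref{action}).

Adding the finite part of eq.~(\ref{L1}), we obtain the selfmasses through two loops:
\begin{align}
F_W&=M^2\left[1+2N_cx\left(\tfrac12-L\right)+2N_cx^2f_W\right],\nonumber\\
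F_Z&=M^2\left[\rho-2N_cxL+2N_cx^2f_Z\right],
\label{mass}
\end{align}
where $\rho=1+\kappa$ and
\begin{align}
f_W={}&\rho\Bigl(3L^2-5L+\frac{19}4+\pi^2\Bigr)
-\frac{11}2L^2+13L-\frac{99}8-\frac{3\pi^2}2\nonumber\\
&+\frac1\rho\Bigl(\frac{L^2}4+L-\frac{25}{16}-\frac{\pi^2}{12}\Bigr),
\label{fW}\\
f_Z={}&-\rho^2\Bigl(2L^2-6L+\frac{13}2+\frac{2\pi^2}3\Bigr)
+\rho\Bigl(L^2-5L+\frac{21}4+\frac{\pi^2}3\Bigr)\nonumber\\
&-\frac32L^2+\frac72L-\frac{21}8-\frac{\pi^2}2
-\frac1\rho\Bigl(\frac{L^2}2-\frac32L+\frac{21}8\Bigr).
\label{fZ}
\end{align}
Here $M$, $\kappa$ and $m$ are the parameters of the classical action. The scale $v$ does
not appear.

\subsection{Size of the correction}

As a reference point we take the values of Ref.~\cite{BFQ}: $g=0.6281$, $g'=0.3456$,
$M=123.11$ GeV, $m=174.2$ GeV, $\kappa=0.0085$ and $\Lambda=283$ GeV. Substitution gives
$x\simeq3.17\times10^{-3}$, $L\simeq-2.92$, $f_W\simeq-60$ and $f_Z\simeq-58$. At fixed
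parameters the two-loop terms shift the masses by
\begin{equation}
\delta M_W\simeq-0.13\ {\rm GeV},\qquad \delta M_Z\simeq-0.15\ {\rm GeV}.
\end{equation}
Both shifts exceed the experimental errors used in that fit, which are $0.039$ and
$0.0021$ GeV.

In the same limit the Fermi constant is $1/(4\sqrt2F_W)$. If $M$ is fixed from muon decay
at the same order, the shift of $M_W$ is absorbed. The observable effect is then in
$F_W/F_Z$, which the terms $f_W$ and $f_Z$ change by about $-1.3\times10^{-4}$.

\section{Comparison with the Standard Model}

At $\kappa=0$, and in terms of the top pole mass, the linear theory gives \cite{Barbieri}
\begin{equation}
F_W-F_Z=N_cM^2x\,(1+xR),
\end{equation}
where $R=19-2\pi^2$ for a massless Higgs boson $H$. For $m_H\gg m$,
\begin{equation}
R=\frac32\ln^2\frac{m^2}{m_H^2}+\frac{27}2\ln\frac{m^2}{m_H^2}+\frac{49}4+\pi^2 .
\label{heavy}
\end{equation}
Both limits test our amplitudes. The derivation above does not rely on them.

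\subsection{Light Higgs boson}

A massless $H$ enters eq.~(\ref{L2}) with $Y_H=\cM$. Let $r$ be the isospin direction of
the background. Then $\cD_{Hr}=-\cD_{rH}=-2i\,n\cdot k/k^4$, and $\cD_{rr}$ acquires the
term $4n^2/(Dk^4)$. The $O(n^2)$ term of $\cD_{HH}$ is the same in both channels and drops
out of the difference. The reductions of Sect.~\ref{sec:two} give the additional
contributions below.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|ccc}
&free $H$&$\cD_{rr}$&$\cD_{Hr}$\\\hline
$Z$&$X_Z+\tilde X_Z$&$-\frac{2\delta}{D-3}A^2$&$\frac{2\delta(D-2)}{D-3}A^2$\\
$W$&$X_W+\tilde X_W$&$-4\delta J$&
$\frac{4(D-1)}{D(D-3)}A^2-\left(\frac4D+8\delta\right)J$
\end{tabular}
\end{center}
Add them to eqs.~(\ref{abZ}) and (\ref{abW}) at $\rho=1$. The difference between the $W$
and $Z$ amplitudes is
\begin{equation}
(D-1)\left[\frac{D^3-6D^2+4D+24}{2D(D-3)}A^2+(D-6)J\right].
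\end{equation}
Evaluate eq.~(\ref{Sigma}) on shell, with $H$ included. The ratio of the bare mass to the
pole mass is $1+y^2(D+2)A/[4(D-3)]$, up to $O(\epsilon)$. Through eq.~(\ref{L1}) this adds
\[
-\frac{(D-2)^2(D-4)(D+2)}{8D(D-3)}A^2 .
\]
The sum is finite and equals $(19/2-\pi^2)/(16\pi^2)^2$. This is $R=19-2\pi^2$.

\subsection{Heavy Higgs boson}

At $\kappa=0$, eqs.~(\ref{fW}) and (\ref{fZ}) give
\begin{equation}
2(f_W-f_Z)=\frac32L^2+6L-\frac{43}8+\frac{\pi^2}2 .
\end{equation}
Choose $\bar\Lambda=m_H$. The one-loop graphs with a heavy $H$, expanded in $1/m_H$, shift
$c_L-c_R$ by $y^2(8/D-2\delta)A_0(m_H^2)/m_H^2$. They shift $c_{tb}$ by a quarter of this
amount. The finite parts are $5x/2$ and $5x/8$, and through eq.~(\ref{L1}) they add
$\frac{15}2L$ to $R$. The remaining matching terms are custodially symmetric, are absorbed
in the top mass, or are independent of $L$. The logarithms of $R$ are therefore
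$\frac32L^2+\frac{27}2L$, in agreement with eq.~(\ref{heavy}).

\subsection{A scalar with arbitrary couplings at one loop}

The one-loop results extend to a scalar singlet $H$ with general couplings. Multiply the
mass invariant of $V_C$ by $1+a_CH/M+b_CH^2/4M^2$. The $HV$ and $H\chi$ bubbles combine as
$(d_C-u\ell_C)-u(d_C-\mu_C\ell_C)/\mu_C$, in which $\ell_C$ cancels. The new term in
$\Pi_{CC}$ is
\begin{equation}
\frac{a_C^2\mu_C}{M^2}\left[\mu_CB_0(\mu_C,m_H^2)-B_{00}(\mu_C,m_H^2)\right]
+\frac{b_C\mu_C}{4M^2}A_0(m_H^2).
\end{equation}
The function $\ell_C$ cancels in the one-point function of $H$ as well. Hence
Sects.~\ref{sec:one} and \ref{sec:uni} also apply to the Higgs effective theory with
custodial breaking at leading order.

\section{Conclusions}

The $W$ and $Z$ selfmasses of the nonlinearly realized electroweak model are now known
through two loops at leading order in the gauge couplings, for any $\kappa$ and $\Lambda$.
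For these amplitudes the pole subtraction works as required, since the one-loop
counterterms cancel every nonlocal pole. At one loop the transverse self-energies are known
in all $R_\xi$ gauges, and the unphysical modes cancel in four-fermion amplitudes at any
momentum.

We have not computed the two-loop terms of higher order in $g$ and $g'$, nor those
involving gluons or the light fermion masses. A new fit of $\kappa$ and $\Lambda$ should
treat the low-energy inputs at the same order as the masses. We have not attempted it.

\appendix
\section{Two-loop integrals}

We set $m=1$, $d_p=1/(p^2-1)$ and $k=p-q$. Scaleless integrals vanish. The massless bubble
is $\Phi(p^2)=\int_q1/(q^2k^2)\propto(-p^2)^{D/2-2}$. Its Gamma-function form and
$2p\cdot q=p^2+q^2-k^2$ give
\begin{equation}
\int_q\frac{q^\mu}{q^2k^2}=\frac{p^\mu}2\Phi,\quad
\int_q\frac1{q^2k^4}=-\frac{D-3}{p^2}\Phi,\quad
\int_q\frac{q^\mu}{q^2k^4}=-\frac{D-2}{2p^2}\,p^\mu\Phi .
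\label{Phi}
\end{equation}
Let $J=\int_pd_p\Phi$. For integer $j$, the integral $\int_p(p^2)^jd_p\Phi$ equals $J$ and
scales as $(m^2)^{D-3+j}$. Differentiation with respect to $m^2$ gives
\begin{equation}
\int_p(p^2)^jd_p^{\,a}\,\Phi=\binom{D-3+j}{a-1}J .
\label{J}
\end{equation}
In the same way $\int_pd_p^{\,a}=\binom{D/2-1}{a-1}A$.

The integrals with two massive lines are
\begin{equation}
I_{ab}=\int_p\int_q\frac{d_p^{\,a}d_q^{\,b}}{k^2},\qquad
K_{ab}=\int_p\int_q\frac{p\cdot q\;d_p^{\,a}d_q^{\,b}}{k^2}.
\end{equation}
The standard formula for the vacuum graph with masses $(m,m,0)$ \cite{Smirnov} reads, in
terms of Pochhammer symbols,
\begin{equation}
I_{ab}=\frac{(-1)^{a+b+1}\,(1-D/2)_a\,(1-D/2)_b}
{(D/2-1)\,(a-1)!\,(b-1)!\,(a+b+1-D)}\,A^2 ,
\end{equation}
and $I_{a0}=0$. Since $2p\cdot q=2+d_p^{-1}+d_q^{-1}-k^2$,
\begin{equation}
2K_{ab}=2I_{ab}+I_{a-1,b}+I_{a,b-1}-\int_pd_p^{\,a}\int_qd_q^{\,b}.
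\end{equation}
In units of $A^2$ the values we need are
\begin{align}
I_{11}&=\frac{D-2}{2(D-3)},&K_{11}&=\frac1{2(D-3)},\nonumber\\
I_{21}&=\frac{D-2}4,&K_{21}&=\frac{D-2}{4(D-3)},\nonumber\\
I_{22}&=\frac{(D-2)(D-4)^2}{8(D-5)},&K_{22}&=\frac{(D-2)(D-4)}{8(D-5)},\nonumber\\
I_{31}&=\frac{(D-2)(D-4)(D-6)}{16(D-5)},&K_{31}&=\frac{(D-2)(D-6)}{16(D-5)}.
\end{align}
Finally, with $m$ restored,
\begin{align}
A&=\frac{m^2}{16\pi^2}\,
\frac{e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\,e^{-\epsilon L}}{\epsilon(1-\epsilon)},
\nonumber\\
m^2J&=\frac{1-\epsilon}{2(1-2\epsilon)}\,
\frac{\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}{\Gamma(1+\epsilon)}\,A^2 .
\label{AJ}
\end{align}
The last ratio of Gamma functions is $1+\pi^2\epsilon^2/3+O(\epsilon^3)$.

\end{document}
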